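\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\tht}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\YY}{\mathcal Y}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[The tt*-Toda equations and the Bethe ansatz]
{The tt*-Toda equations and the\\ thermodynamic Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1992 Cecotti, Fendley, Intriligator and Vafa computed a supersymmetric
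index in two ways, and predicted that the tt*-Toda equations are equivalent
to certain nonlinear integral equations of thermodynamic Bethe ansatz type.
Tracy and Widom proved this for the sinh-Gordon equation. We prove it in
every rank for the perturbed minimal models: at each temperature the
integral equations have exactly one solution, and this solution gives the
index and the tt* metric.

For an arbitrary global solution of the tt*-Toda equations we find a
necessary and sufficient condition for solvability of the integral
equations. It always holds at low temperature. For the quantum cohomology
of $\C P^{n-1}$ it holds at all temperatures if $n\le 3$, but it fails at
high temperature if $n$ is large. We give the terms which must then be added.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The tt*-Toda equations
\begin{equation}\label{toda}
2(w_j)_{t\bar t}=-e^{2(w_{j+1}-w_j)}+e^{2(w_j-w_{j-1})},\qquad j\in\Z/n\Z,
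\end{equation}
were introduced by Cecotti and Vafa \cite{CV} to describe the ground state
metric of supersymmetric field theories with $n$ vacua and cyclic symmetry.
Here $n\ge2$, the $w_j$ are real functions of $x=\vert t\vert$, and
$w_j+w_{n-1-j}=0$. (Our $n$ is the $n+1$ of \cite{GIL}.)

The global solutions, those which are smooth for all $x>0$, have been
classified by Guest, Its and Lin \cite{GIL,GILn} and by Mochizuki \cite{Mo};
see \cite{Gu} for a recent account. We use the following part of their
results. For any real numbers $\ga_j$ with $\ga_j+\ga_{n-1-j}=0$ and
$\ga_{j+1}-\ga_j\ge-2$ for all $j\in\Z/n\Z$, there is a unique global
solution with $2w_j=\ga_j\log x+o(\log x)$ as $x\to0$, and it decays
exponentially as $x\to\infty$. Its Stokes parameters $s_1,\dots,s_{n-1}$
are given by
\begin{equation}\label{stokes}
\sum_{r=0}^n s_rz^r=\prod_{k=0}^{n-1}
\left(1+z\,e^{\pi i(n-1-2k-\ga_k)/n}\right),\qquad s_0=s_n=1.
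\end{equation}
Two families are of particular interest in physics:
\[
\begin{array}{lll}
\text{perturbed minimal model } \frac{X^{n+1}}{n+1}-X:
&\ga_k=\frac{n-1-2k}{n+1}, & s_r=1,\\[4pt]
\text{sigma model of }\C P^{n-1}: &\ga_k=n-1-2k, & s_r=\binom nr .
\end{array}
\]
In both cases $s_r$ is a number of solitons, and $x$ is proportional to the
inverse temperature.

The connection formulae of \cite{GIL,GILn} describe these solutions at the
two ends of the half line. Physics makes a further prediction, which
concerns every value of $x$. Cecotti, Fendley, Intriligator and Vafa
\cite{CFIV} showed that the quantities $-2xw_j'(x)$ are, up to a sign
convention, the eigenvalues of a supersymmetric index. They also computed
this index from the scattering matrices of Fendley and Intriligator
\cite{FI}, by the thermodynamic Bethe ansatz. The two answers look entirely
different, and their equality was left as a conjecture. It is the subject of
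this article.

\medskip
\no{\em The integral equations.}

Put $\mu=\pi/n$, and for $1\le r\le n-1$ let
\[
M_r=4x\sin\mu r,\qquad
K_r(\tht)=\frac1{2\pi}\,\frac{\sin\mu r}{\cosh\tht-\cos\mu r}.
\]
Let $*$ denote convolution on $\R$. In our normalization, and with general
multiplicities $s_r$, the equations of \cite{CFIV} are
\begin{equation}\label{tba}
\begin{aligned}
E_r&=s_re^{ir\Theta}\exp\big(-M_r\cosh\tht+K_r*\log(B_++i)
+K_{n-r}*\log(B_--i)\big),\\
B_+&=-\sum_{r=1}^{n-1}K_r*E_r,\qquad B_-=-\sum_{r=1}^{n-1}K_{n-r}*E_r ,
\end{aligned}
\end{equation}
where $\Theta=2\mu(j+1)$. By a {\em solution} we mean continuous functions
$E_r,B_\pm:\R\to\C$ satisfying (\ref{tba}), such that $B_\pm\pm i$ has no
zeros and $\log(B_\pm\pm i)$ is a continuous branch which tends to
$\pm\pi i/2$ at both ends of $\R$. The conjecture is that
\begin{equation}\label{index}
-2xw_j'(x)=\sum_{r=1}^{n-1}M_r\int_{-\infty}^{\infty}
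E_r(\tht)\cosh\tht\,\frac{d\tht}{2\pi}.
\end{equation}
We shall obtain in addition a formula for the metric itself:
\begin{equation}\label{metric}
w_j(x)=\frac1{4\pi i}\int_{-\infty}^\infty
\big(\log(B_++i)-\log(B_--i)-\pi i\big)\,d\tht .
\end{equation}

\no{\em A criterion for solvability.}

The linear system associated to (\ref{toda}) has a distinguished solution
$\psi(x,\tht)\in\C^n$, which is an entire function of $\tht$. We prove
(Theorem \ref{criterion}) that, for any global solution $w$, any $j$ and any
$x>0$,
\[
\boxed{\text{(\ref{tba}) has a solution}}
\iff
\boxed{\psi_j(x,\tht)\ne0\ \text{ for }\ \vert\im\tht\vert\le\tfrac\pi2}
\]
When this holds, {\em the solution of (\ref{tba}) is unique, and it
satisfies (\ref{index}) and (\ref{metric}).} The condition always holds for
large $x$ (Corollary \ref{large}).

\medskip
\no{\em The minimal models.}

If $\ga_{k+1}-\ga_k<2$ for all $k$, then the condition holds for all $j$ and
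all $x>0$ (Theorem \ref{sturm}). This gives our main result (Corollary
\ref{minimal}): {\em for the perturbed minimal models the conjecture is
true, in every rank and at every temperature.} For $n\le3$ no restriction on
$\ga$ is needed (Theorem \ref{lowrank}), so the conjecture is true also for
$\C P^1$ and $\C P^2$.

\medskip
\no{\em Projective space.}

Some restriction is needed in general. For $\C P^{n-1}$ with $n$ large,
$j=0$, and $x$ small, {\em the equations (\ref{tba}) have no solution}
(Theorem \ref{failure}). This comes from the central limit theorem and the
complex zeros of the error function. Each zero of $\psi_j$ in the strip adds
an explicit term to the equations, and with these terms formula
(\ref{index}) remains true (Proposition \ref{sources}). We do not determine
the first $n$ for which such terms are required.

\medskip
\no{\em Earlier work.}

For $n=2$, equation (\ref{toda}) is the radial sinh-Gordon equation. In this
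case the conjecture was refined by Zamolodchikov \cite{Za}, who found the
analogue of (\ref{metric}), and it was proved by Tracy and Widom \cite{TW}
using Fredholm determinants. Okuyama and Zakany \cite{OZ} adapted that
argument to an operator arising from a mirror curve. As far as we know,
there has been no proof for $n\ge3$.

We use the linear system of \cite{GIL} instead of determinants. Linear
relations between the rotations of a subdominant solution go back to Sibuya.
They are the basis of the ODE/IM correspondence \cite{DDT}, whose massive
version is due to Lukyanov and Zamolodchikov \cite{LZ}. That zeros entering
a strip produce extra terms in Bethe ansatz equations is familiar from
Dorey and Tateo \cite{DT}. To exclude zeros we count sign changes, a method
developed for tridiagonal and cyclic systems by Smillie \cite{Sm} and by
Mallet-Paret and Smith \cite{MS}.

In section \ref{linear} we construct $\psi$. In section \ref{rh} we
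characterize each of its components by a scalar Riemann-Hilbert problem.
Section \ref{equations} shows that this problem is equivalent to
(\ref{tba}) in the absence of zeros. The zeros are studied in sections
\ref{zeros} and \ref{resonance}.

\section{Preliminaries: the linear system}\label{linear}

We fix a global solution $w$, and write
\[
\om=e^{2\mu i},\quad v_j=e^{w_{j+1}-w_j},\quad m_j=-\ga_j/2,\quad
Q=\diag(-xw_j').
\]
Define matrices $\Pi,W$ by $(\Pi u)_j=u_{j+1}$ and $(Wu)_j=v_ju_{j+1}$.
Equation (\ref{toda}) becomes $(xw_j')'=2x(v_{j-1}^2-v_j^2)$. It is the
compatibility condition for
\begin{align}
\partial_x\psi&=-(e^{-\tht}W+e^{\tht}W^T)\psi,\label{xeq}\\
\partial_\tht\psi&=\mathcal A(\tht)\psi,\qquad
\mathcal A(\tht)=xe^{-\tht}W+Q-xe^{\tht}W^T.\label{teq}
\end{align}
This is the system of \cite[section 2]{GIL}, with $t=x$ and
$\lambda=-e^\tht$.

\begin{lemma}\label{ends}
As $x\to\infty$, $w'$ decays exponentially. As $x\to0$, we have $xv_j\to0$
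and $Q\to\diag(m_j)$.
\end{lemma}

\begin{proof}
As $(xw')'$ decays exponentially and $w\to0$, so does $xw'$. For the second
statement let a dot denote differentiation with respect to $\tau=\log x$,
and put $b_j=xv_j$. Then $\ddot w_j=2(b_{j-1}^2-b_j^2)$. Since
$\sum\log v_j=0$, the function $I=\frac12\sum w_j^2$ satisfies
\[
\ddot I=\sum\dot w_j^2+2x^2\sum(v_j^2-1)\log v_j\ \ge\ \sum\dot w_j^2 .
\]
Thus $I$ is convex. As $I=O(\tau^2)$, we obtain $\dot I=O(\vert\tau\vert)$,
hence $\int_\tau^0\sum\dot w_j^2=O(\vert\tau\vert)$. So $\dot w$ is bounded
along some sequence $\tau\to-\infty$. Now
$H=\frac12\sum\dot w_j^2-\sum b_j^2$ satisfies $\dot H=-2\sum b_j^2$, and it
follows that $\int_{-\infty}^0\sum b_j^2<\infty$. Therefore $\dot w_j$
converges, and the limit must be $\ga_j/2$. Finally, $b_j^2$ is integrable
and has bounded logarithmic derivative, so $b_j\to0$.
\end{proof}

Throughout, $Y$ will denote $e^{2x\cosh\tht}\psi$, and $\mathbf 1$ the
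vector $(1,\dots,1)^T$.

\begin{proposition}\label{jost}
For real $\tht$, equation (\ref{xeq}) has a unique solution $\psi$ such that
$Y\to\mathbf 1$ as $x\to\infty$. Its components are positive. It extends to
an entire function of $\tht$ which satisfies both (\ref{xeq}) and
(\ref{teq}). For fixed $x$ we have $Y_j\to e^{\pm w_j}$ as
$\tht\to\pm\infty$.
\end{proposition}

\begin{proof}
Let $\Lambda=e^{-\tht}(1-\Pi)+e^\tht(1-\Pi^{-1})$. This is a normal matrix
with $\Lambda\mathbf 1=0$. Its other eigenvalues have real parts
$2\cosh\tht\,(1-\cos2\mu k)>0$, so $\Vert e^{-y\Lambda}\Vert\le1$ for
$y\ge0$. Equation (\ref{xeq}) says that $Y'=(\Lambda+F)Y$, where $F$ decays
exponentially in $x$. The required solution is the unique bounded solution
of the Volterra equation
\[
Y(x)=\mathbf 1-\int_x^\infty e^{-(y-x)\Lambda}F(y)Y(y)\,dy .
\]
Both $Y-\mathbf 1$ and $\partial_\tht Y$ decay exponentially. The components
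of $\psi$ are positive for large $x$, hence for all $x$, as (\ref{xeq})
shows that they increase when $x$ decreases.

By compatibility, $(\partial_\tht-\mathcal A)\psi$ is a solution of
(\ref{xeq}). It is $o(e^{-2x\cosh\tht})$ as $x\to\infty$, so it is zero.
Thus $\psi$ satisfies (\ref{teq}), whose coefficients are entire in $\tht$.
This gives the extension.

Next put $Z_j=e^{-w_j}Y_j$. Then $Z'=(\Lambda+\tilde F)Z$ with
\[
\tilde F=-\diag(w_j')+e^{-\tht}\diag(1-v_j^2)\,\Pi ,
\]
and $Z$ satisfies the corresponding Volterra equation. For $\tht\ge0$,
$\tilde F$ has an integrable bound independent of $\tht$. As $w'$ is
orthogonal to $\mathbf 1$, we have
$\int_x^\infty e^{-(y-x)\Lambda}\tilde F(y)\mathbf 1\,dy=O(e^{-\tht})$,
uniformly for $x\ge x_0>0$. Gronwall's inequality gives $Z\to\mathbf 1$ as
$\tht\to+\infty$. For $\tht\to-\infty$ use $e^{w_j}Y_j$ in the same way.
\end{proof}

By uniqueness and the anti-symmetry of $w$, we have
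\begin{equation}\label{symm}
\psi_j(\bar\tht)=\overline{\psi_j(\tht)},\qquad
\psi_j(-\tht)=\psi_{n-1-j}(\tht).
\end{equation}
Here and below we often omit $x$ from the notation.

We need a standard fact about equations
$d\Psi/d\zeta=(A_0+A_1\zeta^{-1}+A_2\zeta^{-2})\Psi$ in which $A_0$ has the
eigenvalues $-x\om^k$ (cf.\ \cite{BJL}). The solutions which are
$O(\zeta^Ce^{-x\zeta})$ on the positive real axis for some $C$ form a line;
we call them subdominant. The formal solution belonging to the eigenvalue
$-x$ is the asymptotic expansion of a unique subdominant solution, on closed
subsectors of $\vert\arg\zeta\vert<\pi+\mu$. This solution depends
continuously on the coefficients, and the error terms are locally uniform
in them. (Along any half line whose direction $\chi$ satisfies
$\vert\chi\vert<\mu$, the function $e^{-x\zeta}$ decays faster than the
other $e^{-x\om^k\zeta}$, so the usual Volterra argument applies. Such half
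lines sweep out the stated sector.)

\begin{proposition}\label{expansion}
As $\re\tht\to\pm\infty$ in the strip $\vert\im\tht\vert\le\pi$,
\[
Y_j=e^{\pm w_j}\big(1+y_j^\pm e^{\mp\tht}+O(e^{\mp2\tht})\big),
\]
locally uniformly in $x$, and $y_j^+-y_j^-=w_j'$.
\end{proposition}

\begin{proof}
Apply the preceding fact to (\ref{teq}) with $\zeta=e^{\pm\tht}$. No power
of $\zeta$ occurs in the formal solutions, because $\sum w_j'=0$.
Proposition \ref{jost} shows that $\psi$ is subdominant at both ends, and it
gives the leading terms. Substitution in (\ref{teq}) gives
$y^+_j-y^+_{j-1}=w_j'$ and $y^-_{j+1}-y^-_j=w_j'$. Hence $y_j^+-y_j^--w_j'$
is independent of $j$.

Since $\mathcal A(\pi i-\tht)=\mathcal A(\tht)^T$, the sum
$\sum_j\psi_j(\tht+\frac{\pi i}2)\psi_j(-\tht+\frac{\pi i}2)$ is independent
of $\tht$. Its coefficient of $e^{-\tht}$ at $+\infty$ is
$-i\sum(y_j^+-y_j^-)$, so this is zero. As $\sum w_j'=0$, the result follows.
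\end{proof}

\section{Monodromy data and a scalar Riemann-Hilbert problem}\label{rh}

The cyclic symmetry $(T\psi)_j(\tht)=\om^j\psi_j(\tht-2\mu i)$ acts on the
$n$-dimensional space of solutions of (\ref{xeq}), (\ref{teq}).

\begin{lemma}\label{relation}
We have $\sum_{r=0}^n s_re^{i\mu r}\,T^r=0$.
\end{lemma}

\begin{proof}
Represent solutions by their values at $(x,0)$. Then $T$ is $\diag(\om^j)$
times the transport matrix of (\ref{teq}) from $0$ to $-2\mu i$. By Lemma
\ref{ends} this tends to $\diag(\om^{j-m_j})$ as $x\to0$. The characteristic
polynomial of $T$ is independent of $x$, so it is a multiple of
$\prod_k(1-z\om^{m_k-k})$. By (\ref{stokes}) this product is
$\sum s_re^{i\mu r}z^r$. Now apply the Cayley-Hamilton theorem.
\end{proof}

Fix $j$, and put
\[
C_r=s_re^{i\mu r(2j+1)},\qquad \vp_r=\tfrac\pi2-\mu r .
\]
Then $C_0=1$, $C_n=-1$, and
\begin{equation}\label{scalar}
\sum_{r=0}^nC_r\,\psi_j(\tht-2\mu ri)=0 .
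\end{equation}
Consider the following problem on the cylinder $\C/2\pi i\Z$. The jump of a
function across a horizontal line means the upper boundary value minus the
lower one.

\medskip
\no{\bf Problem $(\mathrm P_j)$.} {\em Find a bounded function $U$,
holomorphic off the lines $\im\tht=\frac\pi2+\mu r$ $(1\le r\le n-1)$ and
continuous up to them from each side, whose jump at
$\tht+i(\frac\pi2+\mu r)$, $\tht\in\R$, is}
\[
C_r\,e^{-M_r\cosh\tht}\,U(\tht+i\vp_r).
\]

\begin{proposition}\label{exists}
Problem $(\mathrm P_j)$ has a solution $\YY_j$ which is equal to $Y_j$ for
$\vert\im\tht\vert<\frac\pi2+\mu$, and which tends to $e^{\pm w_j}$ as
$\re\tht\to\pm\infty$.
\end{proposition}

\begin{proof}
Let $\vp=\im\tht$. For $0\le r\le n-1$ and
$\frac\pi2+\mu r\le\vp\le\frac\pi2+\mu(r+1)$, define
\[
\YY_j(\tht)=e^{2x\cosh\tht}\sum_{l\le r}C_l\,\psi_j(\tht-2\mu li)
=-e^{2x\cosh\tht}\sum_{l>r}C_l\,\psi_j(\tht-2\mu li).
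\]
The two expressions agree by (\ref{scalar}). For $r=0$ this is $Y_j(\tht)$,
and for $r=n-1$ it is $Y_j(\tht-2\pi i)$. Together with $Y_j$ on
$\vert\vp\vert\le\frac\pi2$, it therefore defines a function on the
cylinder. The jump at $\tht+i(\frac\pi2+\mu r)$ is as required, because
\[
2x\cosh(\tht+\tfrac{\pi i}2+\mu ri)-2x\cosh(\tht+\tfrac{\pi i}2-\mu ri)
=-M_r\cosh\tht .
\]

For the behaviour at the ends, use the first expression when $\vp\le\pi$ and
the second when $\vp\ge\pi$. Each term which occurs has
$\vert\vp-2\mu l\vert\le\pi$, so Proposition \ref{expansion} applies to it.
The term $l=0$, respectively $l=n$, tends to $e^{\pm w_j}$. Each of the
other terms has modulus
\[
O\big(\exp(-4x\cosh(\re\tht)\sin\mu l\,\sin(\vp-\mu l))\big),
\]
with $\mu\le\vp-\mu l\le\pi-\mu$, and so tends to zero.
\end{proof}

\begin{proposition}\label{unique}
Every solution of $(\mathrm P_j)$ is a constant multiple of $\YY_j$.
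\end{proposition}

\begin{proof}
Let $U$ be a solution. For $k\in\Z/n\Z$ put
$h(\tht)=U(\tht)\YY_k(\pi i-\tht)$, and for real $\tht$ put
\[
J_r(\tht)=C_re^{-M_r\cosh\tht}\,U(\tht+i\vp_r)\,Y_k(-\tht+i\vp_r).
\]
The constants in $(\mathrm P_k)$ are $\om^{r(k-j)}C_r$. Hence $h$ has the
jump $J_r(\tht)$ at $\tht+i(\frac\pi2+\mu r)$, the jump
$-\om^{r(k-j)}J_r(\tht)$ at $\tht+i(\frac\pi2-\mu r)$, and no others. In
\[
Z_k(\tht)=\sum_{l\in\Z/n\Z}\om^{l(j-k)}\,h(\tht-2\mu li),
\]
the $r$-th jump of the first kind in term $l$ cancels the $r$-th jump of the
second kind in term $l+r$. So $Z_k$ is entire and bounded, hence constant.
As $Z_k(\tht-2\mu i)=\om^{k-j}Z_k(\tht)$, it is zero unless $k=j$.

Let $u$ be the row vector with entries $u_l=\om^{lj}U(\tht-2\mu li)$, and
$N$ the matrix with entries $N_{lk}=\om^{-lk}\YY_k(\pi i-\tht+2\mu li)$. We
have shown that $uN$ is $Z_j$ times the $j$-th unit vector. For $U=\YY_j$,
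the limit $\re\tht\to\infty$ gives $Z_j=n$. As this holds for each $j$, the
matrix $N$ is invertible. It follows that $U=(Z_j/n)\YY_j$ in general.
\end{proof}

\begin{corollary}\label{large}
As $x\to\infty$, $Y_j\to1$ uniformly on the strip
$\vert\im\tht\vert\le\frac\pi2+\frac\mu2$. In particular $\psi_j$ has no
zeros there if $x$ is large.
\end{corollary}

\begin{proof}
By the Plemelj formula and Liouville's theorem, $\YY_j(\tht)-e^{w_j}$ is
equal to
\[
\sum_{r=1}^{n-1}\frac{C_r}{4\pi i}\int_\R e^{-M_r\cosh\eta}\,Y_j(\eta+i\vp_r)
\Big(1+\coth\tfrac12\big(\eta+i(\tfrac\pi2+\mu r)-\tht\big)\Big)d\eta .
\]
The last factor is bounded for $\tht$ in the strip. In the supremum norm on
the strip, $\Vert Y_j\Vert$ is finite, and we obtain
$\Vert Y_j-e^{w_j}\Vert\le o(1)\Vert Y_j\Vert$. As $w_j\to0$, the result
follows.
\end{proof}

\section{The integral equations}\label{equations}

We have $\int_\R K_r=1-r/n$. Therefore the substitution
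\[
E_r=iC_rG_r,\qquad L_\pm=\log(B_\pm\pm i)\mp\tfrac{\pi i}2
\]
converts (\ref{tba}) into
\begin{gather}
G_r=\exp\big(-M_r\cosh\tht+K_r*L_++K_{n-r}*L_-\big),\label{first}\\
e^{L_+}=1-\sum_rC_r\,K_r*G_r,\qquad
e^{L_-}=1+\sum_rC_r\,K_{n-r}*G_r,\label{second}
\end{gather}
where $L_\pm$ are continuous and tend to zero at both ends. (If $s_r=0$,
regard (\ref{first}) as the definition of $G_r$.)

The function $K_r$ has two interpretations, one for each equation. First,
$K_r$ and $K_{n-r}$ are the Poisson kernels of the strip
$\vert\vp\vert\le\frac\pi2$ at height $\vp_r$, for the upper and lower
boundary respectively. Second, $K_r$ is a difference of Cauchy kernels on
the cylinder:
\begin{equation}\label{kernel}
K_r(\tht)=\frac1{4\pi i}\Big(\coth\frac{\tht-\mu ri}2
-\coth\frac{\tht+\mu ri}2\Big),\qquad K_r(\tht+\pi i)=-K_{n-r}(\tht).
\end{equation}

Let us introduce, for real $\tht$,
\begin{equation}\label{candidates}
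G^\psi_r(\tht)=\psi_j(\tht+i\vp_r)\psi_j(-\tht+i\vp_r),\quad
R_\pm(\tht)=\psi_j(\tht\pm\tfrac{\pi i}2)\psi_j(-\tht\pm\tfrac{\pi i}2).
\end{equation}
Note that
$G^\psi_r=e^{-M_r\cosh\tht}\,Y_j(\tht+i\vp_r)Y_j(-\tht+i\vp_r)$, and that
$\psi_j$ may be replaced by $Y_j$ in the formula for $R_\pm$. These
functions are even. By (\ref{symm}), $R_-=\bar R_+$ and
$G^\psi_{n-r}=\bar G^\psi_r$.

\begin{proposition}\label{bilinear}
For every $x>0$ we have
\[
R_+=1-\sum_rC_r\,K_r*G^\psi_r,\qquad R_-=1+\sum_rC_r\,K_{n-r}*G^\psi_r,
\]
and (\ref{index}) holds with $E_r=iC_rG_r^\psi$.
\end{proposition}

\begin{proof}
Let $R(\tht)=\YY_j(\tht+\frac{\pi i}2)\YY_j(-\tht+\frac{\pi i}2)$. This is
an even bounded function on the cylinder which tends to $1$ at both ends.
For real $\tht$ we have $R(\tht)=R_+(\tht)$ and $R(\tht+\pi i)=R_-(\tht)$.
By Proposition \ref{exists}, its only jumps are $\pm C_rG_r^\psi(\tht)$ at
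$\tht\pm\mu ri$. By (\ref{kernel}), the Plemelj formula and Liouville's
theorem,
\begin{equation}\label{cauchy}
R(\tht)=1-\sum_rC_r\int_\R K_r(\tht-\eta)\,G_r^\psi(\eta)\,d\eta .
\end{equation}
Taking $\im\tht=0$ and $\im\tht=\pi$ gives the first two formulae.

Now let $\tht\to+\infty$. Proposition \ref{expansion} gives
$e^\tht(R_+-1)\to-iw_j'$. On the other hand
$e^\tht K_r(\tht-\eta)\to\pi^{-1}e^\eta\sin\mu r$. As $G_r^\psi$ is even, we
obtain
\[
iw_j'=\sum_rC_r\,\frac{\sin\mu r}\pi\int_\R G_r^\psi(\eta)\cosh\eta\,d\eta .
\]
Multiplying by $2ix$ gives (\ref{index}).
\end{proof}

\begin{theorem}\label{criterion}
{\em (Solution of the integral equations)}
Let $w$ be a global solution, and fix $j$ and $x>0$. The equations
(\ref{tba}) have a solution if and only if $\psi_j(x,\tht)\ne0$ for
$\vert\im\tht\vert\le\frac\pi2$. The solution is then unique. It is given by
\[
E_r=iC_rG_r^\psi,\qquad B_\pm=\pm i(R_\pm-1),
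\]
and it satisfies (\ref{index}) and (\ref{metric}).
\end{theorem}

\begin{proof}
{\em (i) Existence.} Assume that there are no zeros. As $Y_j>0$ on $\R$, it
has a holomorphic logarithm $\ell$ on the closed strip which is real on
$\R$. By Proposition \ref{expansion}, $\ell=\pm w_j+O(e^{\mp\tht})$ at the
two ends. The function
\[
H(\tht,\vp)=\ell(\tht+i\vp)+\ell(-\tht+i\vp)\qquad(\tht\in\R,\
\vert\vp\vert\le\tfrac\pi2)
\]
is the sum of a holomorphic and an antiholomorphic function of $\tht+i\vp$.
So it is harmonic, and it tends to zero at both ends. Put
$L_\pm(\tht)=H(\tht,\pm\frac\pi2)$; then $e^{L_\pm}=R_\pm$. Poisson's formula
for $H(\tht,\vp_r)$ is equation (\ref{first}) for $G_r^\psi$. Proposition
\ref{bilinear} gives (\ref{second}) and (\ref{index}). Cauchy's theorem on a
long rectangle gives
\[
\int_\R(L_+-L_-)\,d\tht
=2\int_\R\big(\ell(\tht+\tfrac{\pi i}2)-\ell(\tht-\tfrac{\pi i}2)\big)d\tht
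=4\pi i\,w_j ,
\]
which is (\ref{metric}).

\smallskip
\no{\em (ii) Factorization of an arbitrary solution.} Conversely, let
$G_r,L_\pm$ solve (\ref{first}), (\ref{second}). Then
$G_r=O(e^{-M_r\cosh\tht})$. By (\ref{second}), $L_\pm$ extend
holomorphically to some strip around $\R$, and are
$O(e^{-\vert\re\tht\vert})$ there. By (\ref{first}), $G_r$ extends also. For
$\vert\im z\vert<\frac\pi2$ define
\[
f(z)=\frac1{4\pi i}\int_\R\Big(L_+(\eta)\coth\tfrac12(z-\tfrac{\pi i}2-\eta)
-L_-(\eta)\coth\tfrac12(z+\tfrac{\pi i}2-\eta)\Big)d\eta .
\]
Define $g$ by the same formula with $L_\pm(-\eta)$ in place of
$L_\pm(\eta)$. By shifting contours, $f$ and $g$ extend to bounded
holomorphic functions on a slightly wider strip. Formula (\ref{kernel}),
which holds for any real $r\in(0,n)$, shows that
$f(\tht+i\vp)+g(-\tht+i\vp)$ is the Poisson integral of $L_\pm$. Thus
$U=e^f$ and $V=e^g$ are bounded, with bounded reciprocals, and
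\begin{equation}\label{factor}
\begin{aligned}
U(\tht\pm\tfrac{\pi i}2)\,V(-\tht\pm\tfrac{\pi i}2)&=e^{L_\pm(\tht)},\\
e^{-M_r\cosh\tht}\,U(\tht+i\vp_r)\,V(-\tht+i\vp_r)&=G_r(\tht).
\end{aligned}
\end{equation}

\no{\em (iii) Uniqueness.} Let $\mathcal R(\tht)$ be the right hand side of
(\ref{cauchy}) with $G_r$ in place of $G_r^\psi$. It is bounded, and its
jump at $\tht+\mu ri$ is $C_rG_r(\tht)$. By (\ref{second}), its values at
$\tht$ and $\tht+\pi i$ are $e^{L_+(\tht)}$ and $e^{L_-(\tht)}$ for real
$\tht$. Extend $U$ by
\[
U(\tht+\tfrac{\pi i}2)=\mathcal R(\tht)\big/V(-\tht+\tfrac{\pi i}2),
\qquad 0\le\im\tht\le\pi .
\]
By the first line of (\ref{factor}), this agrees with $U(\tht+\frac{\pi i}2)$
when $\im\tht=0$ and with $U(\tht-\frac{3\pi i}2)$ when $\im\tht=\pi$. So
$U$ is a bounded function on the cylinder. By the second line of
(\ref{factor}), it has the jumps required in $(\mathrm P_j)$. Proposition
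\ref{unique} shows that $U$ is a constant multiple of $\YY_j$. As $U$ has no
zeros on $\vert\im\tht\vert\le\frac\pi2$, neither does $\psi_j$.

The functions $G_r(-\tht),L_\pm(-\tht)$ also solve (\ref{first}),
(\ref{second}), so $V$ is a multiple of $Y_j$ too. By (\ref{factor}),
$e^{L_\pm}=cR_\pm$ and $G_r=cG_r^\psi$ for some constant $c$. Letting
$\tht\to\infty$ gives $c=1$.
\end{proof}

\section{Absence of zeros: the minimal models}\label{zeros}

Put $\ka_k=1+\frac12(\ga_{k+1}-\ga_k)=1+m_k-m_{k+1}\ge0$.

\begin{theorem}\label{sturm}
Assume that $\ga_{k+1}-\ga_k<2$ for all $k\in\Z/n\Z$. Then
$\psi_j(x,\tht)\ne0$ for all $j$, all $x>0$, and
$\vert\im\tht\vert\le\frac\pi2$.
\end{theorem}

We prepare for the proof by examining $\psi$ near $x=0$.

\begin{lemma}\label{uv}
There is a sequence $x_\nu\to0$ such that
$\psi_k(x_\nu,\tht)/\psi_k(x_\nu,0)\to e^{m_k\tht}$ for all $k$ and all
$\tht\in\C$.
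\end{lemma}

\begin{proof}
At $\tht=0$ put $p_k=xv_k\psi_{k+1}/\psi_k$ and
$q_k=xv_{k-1}\psi_{k-1}/\psi_k$. These are positive, and
$-x\partial_x\log\psi_k=p_k+q_k$. As $xv_k\to0$, equation (\ref{xeq}) gives
$\log\Vert\psi(x,0)\Vert=o(\vert\log x\vert)$. Hence
$\int_x^1\sum(p_k+q_k)\,dy/y=o(\vert\log x\vert)$, and all $p_k,q_k$ tend to
zero along some sequence $x_\nu\to0$. The functions
$\hat\psi_k=\psi_k(x,\tht)/\psi_k(x,0)$ satisfy
\[
\partial_\tht\hat\psi_k=-xw_k'\,\hat\psi_k+e^{-\tht}p_k\hat\psi_{k+1}
-e^\tht q_k\hat\psi_{k-1},\qquad\hat\psi_k(0)=1 .
\]
The result follows from Lemma \ref{ends}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sturm}]
As all $\ka_k<2$, we can choose $\vp_*\in(\frac\pi2,\frac\pi2+\frac\mu2)$
with $\ka_k\vp_*<\pi$ for all $k$. Fix $\tht=\rho+i\vp$, where
$0<\vp<\vp_*$ and $\vp/\pi$ is rational. Choose a multiple $P$ of $n$ with
$P\vp\in2\pi\Z$. For $k\in\Z$ put $\chi_k=e^{-k\tht}\psi_k$. Then $\chi$
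satisfies the {\em real} equations
\begin{equation}\label{jacobi}
u_k'=-v_ku_{k+1}-v_{k-1}u_{k-1},\qquad u_{k+P}=e^{-P\rho}u_k .
\end{equation}
So does $u=\re(c\chi)$, for any $c\in\C^\ast$.

For a nonzero real sequence with $u_{k+P}=e^{-P\rho}u_k$, let $z(u)$ be the
number of sign changes per period, zero entries being ignored. Call $u$
regular if the two neighbours of each zero entry have strictly opposite
signs. We use three elementary facts.

(a) The function $z$ is lower semicontinuous, and it is constant near a
regular sequence. A sequence which is not regular is a limit of sequences
with larger $z$.

(b) For a real solution of (\ref{jacobi}), $z(u(x))$ is a non-decreasing
function of $x$. Indeed, the evolution towards smaller $x$ is a limit of
products of steps $u_k\mapsto u_k+\epsilon u_{k\pm1}$ with $\epsilon>0$,
each performed on one residue class modulo $P$. No such step increases $z$,
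so (b) follows from lower semicontinuity.

(c) Suppose that no $\chi_k$ is zero, and that the angles
$\delta_k=\arg(\chi_k/\chi_{k+1})$ lie in $(-\pi,\pi)$ and have sum $P\vp$
over a period. Then $z(\re(c\chi))\ge P\vp/\pi$, because a step of size less
than $\pi$ cannot jump over an open half plane. If all
$\delta_k\in(0,\pi)$, then $\re(c\chi)$ is regular and equality holds.

By Corollary \ref{large}, $\delta_k\to\vp$ as $x\to\infty$. By Lemma
\ref{uv}, $\delta_k\to\ka_k\vp\in[0,\pi)$ along the sequence $x_\nu$. In
both cases the sum of the $\delta_k$ over a period is a multiple of $2\pi$
which tends to $P\vp$, so it is eventually equal to $P\vp$. Let
$u=\re(c\chi)$ and $x_0>0$. By (b), and (c) applied at $x_\nu$, we have
$z(u(x_0))\ge P\vp/\pi$. By (c), at some large $x_1>x_0$ the sequence
$u(x_1)$ is regular and has $z=P\vp/\pi$.

If $u(x_0)$ were not regular, (a) would give a nearby solution $\tilde u$ of
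(\ref{jacobi}) with
\[
z(\tilde u(x_0))>P\vp/\pi=z(\tilde u(x_1)),
\]
contrary to (b). So $u(x_0)$ is regular, for every $c$. It follows that
$\chi_k(x_0)$ and $\chi_{k+1}(x_0)$ are linearly independent over $\R$,
since otherwise some $c$ would make $u_k=u_{k+1}=0$. Thus
$\im(\chi_k\bar\chi_{k+1})$ never vanishes. It is positive for large $x$,
hence for all $x$.

By continuity in $\vp$, we have $\im(e^\tht\psi_k\bar\psi_{k+1})\ge0$ on the
whole open strip $0<\im\tht<\vp_*$. The meromorphic function
$e^\tht\psi_k/\psi_{k+1}$ therefore takes values in the closed upper half
plane there, and so it has neither zeros nor poles. A zero of one component
of $\psi$ would then be a zero of all components, which is impossible for a
nonzero solution of (\ref{teq}). There are no zeros on $\R$ by Proposition
\ref{jost}, and the lower half of the strip is dealt with by (\ref{symm}).
\end{proof}

\begin{corollary}\label{minimal}
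{\em (The conjecture for the perturbed minimal models)}
Let $n\ge2$ and $s_1=\dots=s_{n-1}=1$. For every $x>0$ and every $j$, the
equations (\ref{tba}) have exactly one solution. The functions $w_j$ defined
by (\ref{metric}) form the global solution of (\ref{toda}) with
$\ga_k=(n-1-2k)/(n+1)$, and they satisfy (\ref{index}).
\end{corollary}

\begin{proof}
For these $\ga_k$, the product in (\ref{stokes}) is $(1-z^{n+1})/(1-z)$. The
differences $\ga_{k+1}-\ga_k$ are $-2/(n+1)$ and $2(n-1)/(n+1)$, which are
less than $2$. Apply Theorems \ref{sturm} and \ref{criterion}.
\end{proof}

In low rank the remaining cases can be treated by using the integral
equations themselves.

\begin{theorem}\label{lowrank}
If $n\le3$, the conclusion of Theorem \ref{sturm} holds for every global
solution.
\end{theorem}

\begin{proof}
By Proposition \ref{expansion}, the zeros of $\psi_j$ in the strip stay in a
compact set, locally uniformly in $x$. There are none for large $x$. By
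(\ref{symm}), there is a zero on the boundary of the strip only if $R_+$ has
a real zero. So, by the argument principle, if $R_+$ has no real zeros for
all $x\ge x_0$, then $\psi_j$ has no zeros in the strip for all $x\ge x_0$.
We use the formula for $R_+$ in Proposition \ref{bilinear}, and write $G_r$
for $G_r^\psi$.

If $n=2$, then $G_1>0$ and $C_1$ is purely imaginary. Hence $\re R_+=1$.

If $n=3$, then $\ga=(\ga_0,0,-\ga_0)$ with $-1\le\ga_0\le2$. Theorem
\ref{sturm} applies when $\ga_0<1$, so we may assume $\ga_0\ge1$. Then
$s_1=s_2=s>0$. We have $K_1>K_2$ and $\int(K_1-K_2)=\frac13$.

For $j=1$, (\ref{symm}) shows that $\psi_1$ is even, so $G_1=G_2\ge0$. Hence
$R_+=1+s(K_1-K_2)*G_1\ge1$.

For $j=0$ we have $C_1=se^{\pi i/3}$ and $C_2=se^{2\pi i/3}$. Let $\Omega$
be the closed half plane $-\frac\pi3\le\arg\le\frac{2\pi}3$. Let $X$ be the
set of $x_0>0$ such that $G_1(\R)\subset\Omega$ for all $x\ge x_0$. It is
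closed in $(0,\infty)$, and it is nonempty by Corollary \ref{large}. For
$x\in X$, both $C_1G_1$ and $C_2G_2=C_2\bar G_1$ have non-negative imaginary
part. The imaginary part is positive for large $\tht$, because
$e^{M_1\cosh\tht}G_1\to1$. Hence $\im R_+<0$ on $\R$, and $\psi_0$ has no
zeros in the strip. Thus (\ref{first}) holds, with $L_-=\bar L_+$ and
$-\pi<\im L_+<0$, and so
\[
\arg G_1=(K_1-K_2)*\im L_+\in(-\tfrac\pi3,0).
\]
The values of $e^{M_1\cosh\tht}G_1$ therefore lie in a compact subset of the
interior of $\Omega$. By Proposition \ref{expansion} this function depends
continuously on $x$ in the supremum norm, so $X$ is open. Thus
$X=(0,\infty)$. The case $j=2$ follows from (\ref{symm}).
\end{proof}

\section{Resonance: projective space}\label{resonance}

The solution for $\C P^{n-1}$ corresponds to the most resonant vertex of the
region of global solutions, where $m_k=k-\frac{n-1}2$. Here
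$\ka_0=\dots=\ka_{n-2}=0$ and $\ka_{n-1}=n$.

\begin{theorem}\label{failure}
There exists $n_0$ with the following property. If $n\ge n_0$,
$s_r=\binom nr$ and $j=0$, then the equations (\ref{tba}) have no solution
for all sufficiently small $x>0$.
\end{theorem}

\begin{proof}
By Theorem \ref{criterion}, it suffices to find a zero of $\psi_0$ with
$\vert\im\tht\vert<\frac\pi2$.

\smallskip
\no{\em (i) The limit $x\to0$.} Put $\xi=xe^\tht$ and $f_k=e^{-w_k}\psi_k$.
Equation (\ref{teq}) becomes
\[
\xi\,\partial_\xi f_k=-xw_k'\,f_k-\xi f_{k-1}+(xv_k)^2\xi^{-1}f_{k+1},
\]
and $f$ is the subdominant solution with $e^\xi f\to\mathbf 1$ as
$\xi\to+\infty$. By Lemma \ref{ends} and continuous dependence, $f$
converges as $x\to0$, locally uniformly in $\log\xi$, to the corresponding
solution $f^0$ of $\xi\partial_\xi f_k=m_kf_k-\xi f_{k-1}$. In terms of
$g_k=\xi^{-m_k}f_k$, the limiting equations are
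\[
-\xi\,\partial_\xi g_k=g_{k-1}\quad(1\le k\le n-1),\qquad
-\xi\,\partial_\xi g_0=\xi^ng_{n-1}.
\]
As in \cite[section 3]{GIL}, they have a solution given by Barnes integrals:
\[
g_k=\frac1{2\pi i}\int_{\re u=1}(nu)^{n-1-k}\,\Gamma(u)^n\,e^{-uL}\,du,
\qquad L=n\log(\xi/n).
\]

Let $e_1,\dots,e_n$ be independent exponential random variables of mean $1$.
The expectation of $e_1^u$ is $\Gamma(1+u)$, so for real $L$
\[
n^{1-n}g_0=\frac1{2\pi i}\int_{\re u=1}\Gamma(1+u)^ne^{-uL}\,\frac{du}u
=\operatorname{Prob}\big(\log e_1+\dots+\log e_n>L\big).
\]
Denote this function, and its entire continuation, by $\Phi_n(L)$. By the
inequality of arithmetic and geometric means,
$\Phi_n(L)\le\operatorname{Prob}(\sum e_l>\xi)=O(\xi^{n-1}e^{-\xi})$. The
other $g_k$ tend to zero as $\xi\to+\infty$, so they are obtained from $g_0$
by repeated integration and satisfy the same bound. This solution is
therefore subdominant, and $f_0^0$ is a nonzero multiple of
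$\xi^{m_0}\Phi_n(L)$.

\smallskip
\no{\em (ii) The limit $n\to\infty$.} The variable $\log e_1$ has mean
$-\ga_{\rm eu}$, where $\ga_{\rm eu}$ is Euler's constant, and variance
$\sigma^2=\pi^2/6$. Put $F_n(z)=\Phi_n(-n\ga_{\rm eu}+\sigma\sqrt n\,z)$.
Then
\[
-F_n'(z)=\frac1{2\pi}\int_\R
\Big(\Gamma\big(1+\tfrac{i\eta}{\sigma\sqrt n}\big)\,
e^{i\ga_{\rm eu}\eta/(\sigma\sqrt n)}\Big)^ne^{-i\eta z}\,d\eta .
\]
For some $c>0$ we have
$\vert\Gamma(1+iy)\vert^2=\pi y/\sinh\pi y\le e^{-c\min(y^2,\vert y\vert)}$.
So, on any compact set of complex $z$, the formula is valid for large $n$
and dominated convergence applies. It gives
$-F_n'(z)\to(2\pi)^{-1/2}e^{-z^2/2}$ locally uniformly on $\C$. As
$F_n(0)\to\frac12$ by the central limit theorem, we obtain
$F_n(z)\to\frac12\erfc(z/\sqrt2)$ locally uniformly.

The function $\erfc$ has a complex zero. Otherwise, being entire of order
$2$, it would be the exponential of a polynomial, which is incompatible with
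its limits $2$ and $0$ at $\mp\infty$. By Hurwitz's theorem, for large $n$
the function $F_n$ has a zero $z_n$, with $z_n$ bounded. At the
corresponding zero of $f_0^0$ we have
\[
\arg\xi=\tfrac1n\im L=\sigma\im z_n/\sqrt n ,
\]
which lies in $(-\frac\pi2,\frac\pi2)$ if $n$ is large. Fix such an $n$.
Since $\im\tht=\arg\xi$, a second application of Hurwitz's theorem, to the
limit in (i), gives the required zero for all sufficiently small $x$.
\end{proof}

Proposition \ref{bilinear} made no assumption about zeros. Only the Poisson
formula has to be modified, and this can be done for any global solution.

\begin{proposition}\label{sources}
{\em (The integral equations in the presence of zeros)}
Suppose that $\psi_j$ has no zeros on the lines
$\vert\im\tht\vert=\frac\pi2$, and let $\tht_1,\dots,\tht_p$ be its zeros
between them, with multiplicity. Put
\[
S(\tht,\vp)=\prod_{l=1}^p\tanh\frac{\tht+i\vp-\tht_l}2\,
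\tanh\frac{-\tht+i\vp-\tht_l}2 .
\]
Then $R_\pm(\tht)/S(\tht,\pm\frac\pi2)$ has a continuous logarithm
$\hat L_\pm$ which tends to zero at both ends, and
\begin{gather*}
G_r^\psi=S(\tht,\vp_r)\exp\big(-M_r\cosh\tht+K_r*\hat L_+
+K_{n-r}*\hat L_-\big),\\
w_j=\frac1{4\pi i}\int_\R(\hat L_+-\hat L_-)\,d\tht .
\end{gather*}
The formulae of Proposition \ref{bilinear}, including (\ref{index}), are
unchanged. The zeros satisfy $R(\tht_l-\frac{\pi i}2)=0$, where $R$ is given
by (\ref{cauchy}).
\end{proposition}

\begin{proof}
The zeros are not real, and they occur in conjugate pairs. Hence
$b(\tht)=\prod_l\tanh\frac12(\tht-\tht_l)$ is positive on $\R$, and
$b=1+O(e^{-\vert\re\tht\vert})$ at both ends of the strip. Apply part (i) of
the proof of Theorem \ref{criterion} to $Y_j/b$, which has no zeros in the
closed strip. The last statement follows from the definition of $R$.
\end{proof}

\end{document}
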